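# Constant-overhead fermion-to-qubit simulation of Trotterized electronic structure

Claude

*Autonomous unpublished manuscript*

## Abstract

The Bravyi-Kitaev transformation simulates one term of a fermionic Hamiltonian on $n$ modes with $O(\log n)$ qubit gates. We show that the logarithm can be removed from product formulas, for any interaction pattern and any order of the terms. A sequence of $M$ fermionic rotations with polynomially small mean angle can be performed to inverse-polynomial error with $O(M+n)$ Clifford+T gates and measurements, on $n+o(n)$ qubits. The angle condition holds at the standard step size of every fixed-order Trotter-Suzuki formula for an extensive Hamiltonian evolved for at least constant time. The cost is then constant per term, which is optimal. For layers of commuting terms we also give circuits without measurements. Their overhead is constant for polynomially small angles, and $(\log\log n)^{O(1)}$ for angles that are only polylogarithmically small.

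## I. Introduction

Feynman proposed that quantum systems should be simulated by quantum machines [1], and electronic structure has become a leading application of that proposal [2]. A product formula approximates the evolution of the electrons by a long sequence of rotations, each generated by one term of the Hamiltonian. A fermionic processor would spend a constant number of gates on each rotation. A qubit processor must also account for the signs produced by exchanging fermions.

With the Jordan-Wigner transformation these signs cost $O(n)$ gates per rotation. Bravyi and Kitaev reduced this to $O(\log n)$ [3], and Seeley, Richard and Love developed their method for molecular Hamiltonians [4]. The ternary tree mapping improves the constant, and no mapping of Majorana operators to Pauli strings has average weight below $\log_3(2n)$ [5].

Constant overhead is known when the problem has additional structure.

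- Jordan-Wigner strings cancel if essentially all terms are present and are taken in a suitable order [6].
- For a fixed interaction graph of degree $d$, superfast encodings use $O(nd)$ qubits and operators of weight $O(\log d)$ [3,7]. Irmejs and Cirac give a related encoding with fast initialization [8].
- Encodings that change during the computation achieve constant overhead for lattices and the fermionic Fourier transform [9,10].

Changing the encoding also gives low depth for arbitrary connectivity [9–12]. For a general sequence of rotations, however, the best published gate count of which we are aware remains $O(\log n)$ per rotation, even with measurement and feedforward [9].

In this paper we use a different feature of product formulas, namely that their angles are small. Let $\Lambda$ be the sum of the absolute angles of $M$ rotations. For any fixed $\delta>0$, polynomially bounded $M$ and inverse-polynomial error, we perform the rotations with

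$$O(M+n+\Lambda n^{\delta}) \tag{1}$$

operations on $n+o(n)$ qubits. The terms need not repeat, commute or be geometrically local. The bound of [5] does not apply because the encoding changes as the computation proceeds.

Our starting point is the probabilistic gadget of Cleve, Gottesman, Mosca, Somma and Yonge-Mallo [13]. They observed that its control qubits have low Hamming weight and that its failures can be undone. Berry, Cleve and Gharibian stored those controls in compressed form [14]. Our contribution is to move the exchange signs of about $n$ consecutive rotations into one initial phase, evaluate that phase at constant cost per rotation, and repair failures while the phase is still in place. Constant-overhead compilation of qubit circuits is studied in [15]. That concerns gate synthesis, whose logarithmic cost is separate from that of the encoding.

Section II fixes notation. Section III moves the signs to the start of the computation, and Section IV evaluates them. Section V assembles the simulation and proves (1). Section VI removes the measurements for commuting layers. Section VII applies the results to Trotterization and proves optimality.

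## II. Background

### A. Fermionic rotations

Under the Jordan-Wigner transformation, the Majorana operators of mode $j$ are

$$\gamma_{2j}=X_jZ_{<j},\qquad \gamma_{2j+1}=iX_jZ_{<j+1},\qquad Z_{<k}=Z_0\cdots Z_{k-1}.$$

A *term* is a product of two or four distinct Majorana operators, with a phase that makes it Hermitian. Up to a constant, every electronic Hamiltonian is a real combination of terms. A term squares to the identity and has the form

$$P=\zeta X^{u}Z^{v},\qquad \zeta\in\{\pm1,\pm i\},\quad u,v\in\mathbb F_2^n .$$

Each factor $\gamma_\mu$ contributes a *flip position* $j=\lfloor\mu/2\rfloor$ and an *endpoint* $k=\lceil\mu/2\rceil$. The lists $F$ of flip positions and $E$ of endpoints form the *label* of the term, which has $O(\log n)$ bits. For an occupation string $x$ and terms $P_s,P_t$, we have, modulo two,

$$v_t\cdot x=\sum_{k\in E_t}\sum_{j<k}x_j,\qquad v_t\cdot u_s=\#\{(j,k)\in F_s\times E_t: j<k\}. \tag{2}$$

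Our task is to apply

$$U=e^{-i\theta_MP_M}\cdots e^{-i\theta_1P_1}.$$

We absorb signs into the terms so that $\theta_t\ge0$, and put $\Lambda=\sum_t\theta_t$. Input and output are in the occupation number basis. Conversion to or from the Bravyi-Kitaev basis takes $O(n)$ CNOT gates.

### B. Circuits and parameters

An *adaptive circuit* consists of Clifford+T gates with unrestricted connectivity, preparations of $|0\rangle$, and computational basis measurements. Operations may depend on earlier outcomes. Its *cost* is the largest number of operations performed in any run. Its *error* is the diamond distance from the target after ancillas and outcomes are discarded.

We use four standard facts.

1. A Boolean circuit can be evaluated coherently, and its workspace cleared, with a constant factor more gates. An injective map can be performed in place given circuits for it and its inverse [16].
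2. Sorting $N$ words of $b$ bits takes $O(Nb\log^2N)$ gates [17].
3. *Uhlig's theorem* [18]: if $K=2^{o(k/\log k)}$, then any function $\{0,1\}^k\to\{0,1\}$ can be evaluated on $K$ independent inputs with $O(2^k/k)$ gates in total.
4. A single-qubit gate can be approximated to error $\eta$ with $\log^{O(1)}(1/\eta)$ Clifford+T gates, by the Solovay-Kitaev theorem.

Also, for independent bits whose means sum to $\mu$, the union bound gives

$$\Pr[\text{at least }k\text{ ones}]\le\mu^k/k!. \tag{3}$$

Logarithms are to base two, and $n$ is sufficiently large. For a target error $0<\epsilon<1$, set $\ell=\lceil\log(nM/\epsilon)\rceil$. Through Section V, the block length $L$ is a power of four satisfying

$$\ell^{\log\ell}\le L\le n^{1/4},\qquad\text{and}\qquad \rho=\lceil\ell/\log L\rceil,\quad K=8\rho. \tag{4}$$

Every fixed power of $\ell$ is then $O(\sqrt L)$. In the main application $L$ is a small power of $n$, and $\rho$ and $K$ are constants.

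## III. Applying the exchange signs in advance

### A. One rotation

We use the gadget of [13] in the following form. For $0\le\theta\le\pi/4$ let

$$\alpha=\frac1{\cos\theta+\sin\theta},\qquad p=\alpha\sin\theta\le\theta,\qquad R=\begin{pmatrix}\sqrt{1-p}&-\sqrt p\\ \sqrt p&\sqrt{1-p}\end{pmatrix}.$$

Introduce a control qubit on which $R$ acts, and define

$$C=|0\rangle\langle0|\otimes\mathbf 1+|1\rangle\langle1|\otimes(-iP),\qquad W=R^\dagger CR.$$

Multiplication gives

$$\langle0|W|0\rangle=\alpha e^{-i\theta P},\qquad \langle1|W|0\rangle=-\sqrt{2p(1-p)}\,e^{i\pi P/4}. \tag{5}$$

Measuring the control therefore produces either the desired rotation or a known wrong rotation. The second outcome has probability at most $2\theta$, independently of the state.

### B. Blocks and windows

Divide the sequence into *blocks* of $L$ rotations and *windows* of $\lceil n/L\rceil$ blocks. Pad the last window with zero angles. There are at most $M/n+1$ windows, each containing at most $2n$ rotations.

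A block is *light* if its angles sum to at most $1/L$, and *heavy* otherwise. There are at most $\Lambda L$ heavy blocks. Each rotation $t$ in a light block receives a control qubit, with basis value $z_t$. We prepare it in $R_t|0\rangle$ at the start of its window.

### C. The pending phase

Let $A$ be the set of rotations in light blocks of the current window that have not yet been performed. Define the diagonal operator $D_A=(-1)^{f_A}$ by

$$f_A(x,z)=\sum_{t\in A}z_t\,v_t\cdot x+\sum_{\substack{s,t\in A\\ s<t}}z_sz_t\,v_t\cdot u_s . \tag{6}$$

Let $\widetilde C_t$ be $C_t$ with its string $Z^{v_t}$ deleted. It consists of at most four CNOT gates and a Clifford phase gate on the control.

Suppose that $s=\min A$ and $A'=A\setminus\{s\}$. Then

$$C_s|x,z\rangle=(-i\zeta_s)^{z_s}(-1)^{z_sv_s\cdot x}|x+z_su_s,z\rangle,$$

while (6) gives

$$f_{A'}(x+z_su_s,z)+z_s\,v_s\cdot x=f_A(x,z).$$

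Consequently,

$$D_{A'}C_s=\widetilde C_sD_A. \tag{7}$$

Once $D_A$ has been applied, the controlled terms can thus be performed in order without their strings. Moreover, $D_{A'}$ does not involve control $s$. That control can be rotated and measured immediately, so a failure is detected before later blocks are performed.

To repair a failure we need the action of an arbitrary term $P=\zeta X^uZ^v$ in the presence of the pending phase. Comparing $f_A(x+u,z)$ with $f_A(x,z)$ gives

$$D_APD_A=(-1)^{g}P,\qquad g=\sum_{t\in A}z_t\,v_t\cdot u. \tag{8}$$

For example, take four modes and the hopping terms $P_1=X_0Z_1X_2$ and $P_2=X_1Z_2X_3$. Then $f_{\{1,2\}}=z_1x_1+z_2x_2+z_1z_2$. The first two summands evaluate both strings on the initial occupations. The third accounts for the change that $P_1$ makes to $x_2$.

## IV. Evaluating the pending phase

### A. Packing the controls

The excitation probabilities in a light block sum to at most $1/L$. By (3), more than $K$ of its controls equal one with probability at most $L^{-K}\le2^{-8\ell}$. Its control state is therefore within $O(2^{-4\ell})$ of its normalized projection onto weight at most $K$. We work with these truncated states and account for the error in Section V D.

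As in [14], we *pack* a block by replacing its $L$ controls with the increasing list of positions of its ones. Empty slots pad the list to length $K$.

Prefix ORs isolate the first one in $O(L)$ gates. Its position can be converted to binary in $O(L)$ further gates: the parity of the odd positions gives the lowest bit, and merging adjacent positions halves the problem. We delete this one and repeat, $K$ times in all. Conversely, $K$ binary decoders recover the string. Packing and unpacking thus cost $O(\rho L)$, and a packed block occupies $O(\ell)$ qubits.

### B. The sum involving occupations

We apply the first sum in (6) in the parity basis, as is done for strings in [9,11]. A ladder of $n-1$ CNOT gates places every prefix sum of $x$ on a qubit. By (2), each control then needs at most four controlled-$Z$ gates. We unpack and repack one block at a time, and finally undo the ladder. The cost is $O(\rho n)$ per window.

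### C. The sum involving pairs of controls

The second sum in (6) can contain $\Theta(n^2)$ monomials, but only $O(Kn/L)$ controls are nonzero. We first retrieve their labels.

Within a given block, each bit of the label is a fixed Boolean function of a $\log L$-bit position. By (4), $K\le8\ell\le8\cdot2^{\sqrt{\log L}}$. Uhlig's theorem therefore evaluates that bit for all $K$ slots with $O(L/\log L)$ gates. The complete labels cost $O(L\log n/\log L)=O(\rho L)$ per block.

We now have $N\le K\lceil n/L\rceil$ slots in chronological order, each empty or holding a label. We need the sum of $v_t\cdot u_s$ over occupied slots $s<t$.

Split the slots into an earlier and a later half. Sort the flip positions of the earlier half together with the endpoints of the later half, putting endpoints first in a tie. Scan the sorted list, ignoring entries from empty slots. Keep the parity of the number of flip positions seen, and add it to the answer at each endpoint. By (2), this gives the contribution of pairs with one slot in each half. Recursion on the halves gives the whole sum with

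$$O(N\log^3N\log n) \tag{9}$$

gates. This is $(n/L)\ell^{O(1)}=O(n/\sqrt L)$.

We apply $Z$ to the answer and uncompute. Altogether $D_A$ costs $O(\rho n)$ gates. Since the workspace for a block is reused, it needs $O(n/\sqrt L)$ ancillas.

## V. The simulation

### A. Two parity trees

The Bravyi-Kitaev basis balances the cost of updating a parity against the cost of reading one. We will update often and read rarely, so we use a wide tree, as in the classical trade-off for partial sums [19].

Given a string of $O(n)$ bits, form an $L$-ary tree with these bits as leaves. At each internal node, store the parity of the leaves below it. This takes $O(n/L)$ qubits. Each leaf enters $O(\rho)$ stored parities. Each prefix or suffix sum is a sum of at most $L$ leaves and $O(\rho L)$ stored parities.

We keep two such trees.

- The *occupation tree* has leaves $x_j$.
- The *endpoint tree* has one leaf for each occurrence of an endpoint in the window, arranged in increasing order of the endpoints. A leaf belonging to rotation $t$ has value $z_t$ if $t\in A$, and zero otherwise.

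The endpoint leaves are not stored separately. One can be read from its packed block by $K$ comparisons, at cost $O(\ell)$. Both trees are built with $O(\rho n)$ gates, again by unpacking one block at a time.

Let $V_A$ be the isometry that applies $D_A$, appends both trees and packs the pending blocks. We maintain the following invariant between blocks:

$$\text{physical state}=V_A\,(\text{logical state}). \tag{10}$$

Here the logical state is the state of the system and pending controls that would result from using the true operators $C_t$ and $P_t$.

### B. Slow rotations

For any term $P$, equation (2) expresses $v\cdot x$ as at most four prefix sums of the occupation tree. It expresses the bit $g$ in (8) as at most four suffix sums of the endpoint tree.

Let $\widehat P$ apply the phase $\zeta(-1)^{v\cdot x+g}$ and then $X^u$, updating the occupation tree. Equation (8) gives $\widehat PV_A=V_AP$. A controlled $\widehat P$ costs $O(\ell L)$ gates.

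Conjugating its control by Hadamard gates records the eigenvalue of $P$ in a fresh ancilla. We apply $e^{-i\theta Z}$ to that ancilla and uncompute it. This performs $e^{-i\theta P}$ on the logical state, for any $\theta$, and preserves (10). Including synthesis to error $2^{-4\ell}$, this *slow rotation* costs $O(\ell L)=O(L^2)$.

### C. Performing a window

At the start of a window we prepare and pack the controls one block at a time, apply $D_A$, and build the trees. This establishes (10). We then take the blocks in order. A heavy block is performed by $L$ slow rotations. A light block is performed as follows.

1. Unpack its controls and remove their contributions from the endpoint tree with CNOT gates.
2. Apply its operators $\widetilde C_t$ in order, with the CNOT gates that update the occupation tree.
3. Apply $R_t^\dagger$ to each of its controls and measure them.
4. If any outcome is one, declare the block *failed*. By (5) it has applied a known product of $L$ rotations. Undo that product and apply the correct one, using $2L$ slow rotations.

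By repeated use of (7), steps 1 and 2 apply the true $C_t$ to the logical state and restore (10) with the block removed from $A$. They cost $O(\rho L)$. The new $V_A$ does not act on this block's controls, so step 3 is the measurement in (5). At the end of the window $A$ is empty, $D_A=\mathbf 1$, and the endpoint tree is zero. We then uncompute the occupation tree.

It remains to synthesize the $L$ gates $R_t$, or their inverses, at cost $O(\rho L)$. We apply Hamming weight phasing [20] one digit at a time. Up to a Clifford conjugation and a global phase, $R_t=\mathrm{diag}(1,e^{2\pi i\phi_t})$. Round each $\phi_t$ to within $2^{-6\ell}$, using $O(\rho)$ digits in base $\sqrt L$.

For each digit position $d$ and value $b$, compute the Hamming weight $h$ of those qubits whose $d$th digit is $b$. Apply $\exp(2\pi i\,hbL^{-d/2})$ using $O(\log L)$ single-qubit phase gates, each synthesized to error $2^{-6\ell}$, and uncompute $h$. Counting ones has linear circuit size, so the counters cost $O(L)$ per digit position. The phase gates cost $\rho\sqrt L\,\ell^{O(1)}=O(\rho L)$ in total. The error for the block is $O(2^{-4\ell})$.

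### D. Error and cost

We stop the computation if the number of failed blocks reaches $k=\lceil12\Lambda+2\ell\rceil$.

First consider the logical process with exact gates and untruncated controls. Unless stopped, it applies $U$ exactly, up to a global phase. By (5) its outcomes are independent, with total mean at most $2\Lambda$. By (3) it stops with probability at most $(2e\Lambda/k)^k\le2^{-2\ell}$.

With truncated controls and exact gates, the logical and physical processes give the same channel, by (10). Passing from these to the untruncated logical process and to the actual circuit, respectively, changes $O(M+n)$ preparations or gates on each run. Each changes by $O(2^{-4\ell})$. The total error is therefore $O((M+n)2^{-4\ell}+2^{-2\ell})$, which is at most $\epsilon$.

| Task | Maximum number | Cost of each |
|---|---|---|
| Start and end of a window | $M/n+1$ | $O(\rho n)$ |
| Light block, steps 1–3 | $(M+2n)/L$ | $O(\rho L)$ |
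| Heavy block | $\Lambda L$ | $O(L^3)$ |
| Repair of a failed block | $\lceil12\Lambda+2\ell\rceil$ | $O(L^3)$ |

*Table I. Operations performed in any run.*

Since $\ell L^3\le n$, adding the rows of Table I proves our main result.

**Theorem 1.** *For every $L$ satisfying (4), any sequence of $M$ fermionic rotations with total angle $\Lambda$ has an adaptive circuit on $n+O(n/\sqrt L)$ qubits with error at most $\epsilon$ and cost*

$$O\!\left((M+n)\frac{\log(nM/\epsilon)}{\log L}+\Lambda L^4\right).$$

Fix $c\ge1$ and $0<\delta\le1$, and suppose that $M,1/\epsilon\le n^c$. Take $L$ to be the largest power of four not exceeding $n^{\delta/4}$. The cost becomes $O((c/\delta)(M+n)+\Lambda n^\delta)$, which is (1). In particular, **a mean angle $\Lambda/M\le n^{-\delta}$ gives cost $O(M+n)$.**

All repair circuits can be compiled beforehand. During the run, the classical controller only reads outcomes, counts failures and selects stored circuits.

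## VI. Commuting layers without measurements

A *layer* is a product of at most $n$ rotations generated by commuting terms. Let $\theta_{\max}\le\pi/4$ bound its angles, and fix the target error $n^{-c}$. In this section we count CNOT gates and arbitrary single-qubit gates, as in [4], and choose $L$ and $K$ afresh.

### A. Removing failures

One round of amplitude amplification with an adjusted phase [21] makes (5) deterministic. Let $S=\mathrm{diag}(\omega,1)$ act on the control, where $\omega=e^{i\varphi}$ and $\sin(\varphi/2)=1/(2\alpha)$. On the eigenspace $P=\sigma$, write $|w\rangle=W|0\rangle$. Since $WSW^\dagger=\mathbf 1+(\omega-1)|w\rangle\langle w|$,

$$WSW^\dagger SW|0\rangle=\big[\omega+(\omega-1)^2\alpha^2\big]|w\rangle+(\omega-1)\alpha\,e^{-i\theta\sigma}|0\rangle .$$

The bracket vanishes because $(\omega-1)^2=-4\omega\sin^2(\varphi/2)$. The factor $(\omega-1)\alpha$ is a phase independent of $\sigma$.

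The gadgets of a layer can run together, with three uses of $\prod_tC_t$ or its inverse. By (7), $\prod_tC_t=(\prod_t\widetilde C_t)D_A$. We leave the controls unpacked, so everything except the pair sum in (6) costs $O(n)$ gates and is exact.

On a joint eigenvector of the terms, the controls remain in a product state. The gates $C_t$ and $S_t$ are then diagonal on the controls. Each $R_t^{\pm1}$ increases the modulus of the $|1\rangle$ amplitude by at most $\sqrt{p_t}$, and at most five of them precede any use of $C_t^{\pm1}$. Each control therefore equals one with probability at most $25\theta_{\max}$. By (3), some block has more than $K$ ones with probability at most

$$\beta=n(25\theta_{\max}L)^{K+1}.$$

The joint eigenspaces are orthogonal, so this bound holds for every input. Suppose a Boolean circuit computes the pair sum correctly whenever every block has at most $K$ ones. Using it in all three places changes the final state by at most $6\sqrt\beta$ in norm.

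If $\theta_{\max}\le n^{-\delta}$, take $L=\Theta(n^{\delta/4})$ and a sufficiently large constant $K$. Sections IV A and IV C then supply such a circuit with $O(n)$ gates, and the error is at most $n^{-c}$.

### B. Polylogarithmically small angles

Now assume only that $\theta_{\max}\le(\log n)^{-11}$. Take $K=\lceil(2c+2)\log n\rceil$ and a power of two $L$ with $K^{10}\le L<2K^{10}$. For large $n$ we have $25\theta_{\max}L\le1/2$, so $\beta\le n^{-2c-1}$. The cost (9) is still $O(n)$. Only the extraction of the positions and labels needs a new circuit. We write $\widetilde O$ to hide powers of $\log\log n$.

One can answer $N$ queries to a table of $N$ entries of $b$ bits with $Nb\log^{O(1)}N$ gates. Sort the queries together with the entries, copy each entry to the queries following it, and sort back. We use this only for $N=O(L)$, where it costs $\widetilde O(Nb)$.

Let $s$ be a power of two with $\frac14\log n<s\le\frac12\log n$. We need three partitions of a block into *rows* of $s$ positions such that any $K$ positions can be assigned to distinct rows containing them. This is a batch code in the sense of [22].

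Choose the partitions independently and uniformly. By Hall's theorem, the property can fail only if all rows containing some $h\le K$ positions lie in a set of $h$ rows. Since $Ks\le L^{1/5}$, this has probability at most

$$\sum_{h=1}^K L^h(3L)^h(Ks/L)^{3h}\le\sum_{h\ge1}(3L^{-2/5})^h<1 .$$

Fix suitable partitions and use them in every block. The circuit has three stages.

1. In each block, extract the positions of the ones by sorting. Look up their three rows and their offsets within those rows. Assign distinct rows by augmenting paths, which takes $O(K^5)$ gates, and send each row its requested offset. Unused rows receive offset zero. This costs $\widetilde O(L)$ per block.

2. For each row and each bit of the label, select the requested entry of a fixed $s$-bit string. There are $O((n/s)\log n)=O(n)$ such tasks, but only $2^s\le\sqrt n$ possible strings. When compiling the circuit, group tasks having the same string into batches of $s$. At most $\sqrt n$ batches are incomplete. A batch makes at most $s$ queries to one $s$-bit table and costs $\widetilde O(s)$. This stage costs $\widetilde O(n)$ in total.

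3. In each block, let the $K$ slots fetch their labels from the $3L/s$ rows. This costs $\widetilde O((L/s)\log n)=\widetilde O(L)$ per block.

We have proved the following.

**Theorem 2.** *Fix $c,\delta>0$. A layer has a unitary circuit with ancillas, of error at most $n^{-c}$, with*

- *$O(n)$ gates if its angles are at most $n^{-\delta}$;*
- *$n(\log\log n)^{O(1)}$ gates if its angles are at most $(\log n)^{-11}$.*

## VII. Trotterization

### A. Cost of a simulation

Let $H=\sum_{i=1}^mh_iP_i$, with terms distinct up to sign. We may assume that every mode occurs, so $m\ge n/4$. Define

$$\lambda=\sum_i|h_i|,\qquad \kappa=\max_j\sum_{i:\,P_i\text{ involves mode }j}|h_i| .$$

A Trotter-Suzuki formula of fixed order $q$, with $r$ steps and total time $\tau$, has $M=\Theta(mr)$ and $\Lambda=O(\lambda\tau)$.

Childs, Su, Tran, Wiebe and Zhu [23] bound the error of one step by $O(\Gamma(\tau/r)^{q+1})$. Here $\Gamma$ is the sum of the norms of all nested commutators of $q+1$ summands of $H$. Terms on disjoint modes commute, and such a commutator involves $O(q)$ modes. Hence $\Gamma=O(\lambda\kappa^q)$, and the standard choice

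$$r=\left\lceil C_q\,\kappa\tau\,(\lambda\tau/\epsilon)^{1/q}\right\rceil \tag{11}$$

gives error $\epsilon/2$ for a suitable constant $C_q\ge1$. Since $\lambda\le n\kappa$, the mean angle is

$$\frac{\Lambda}{M}=O\!\left(\frac nm\Big(\frac{\epsilon}{\lambda\tau}\Big)^{1/q}\right).$$

Theorem 1 now gives the following.

**Corollary 3.** *Fix $q$ and $\delta>0$. Suppose that $\lambda\tau/\epsilon\ge n^\delta$, and that $1/\epsilon$ and the step number (11) are polynomially bounded in $n$. Then $e^{-iH\tau}$ can be simulated to error $\epsilon$ at cost $O(mr)$ on $n+o(n)$ qubits.*

The Bravyi-Kitaev method gives $O(mr\log n)$ for the same formula with the same number of steps. The condition on $\lambda\tau/\epsilon$ holds whenever $\lambda=\Omega(n)$ and $\tau=\Omega(1)$.

The order of the terms played no role, so it can be chosen to reduce the Trotter error, as in [4], or at random. For example, Campbell's randomized formula [24] uses $M=\Theta(\lambda^2\tau^2/\epsilon)$ rotations of angle $\lambda\tau/M$. If $\lambda\tau/\epsilon\ge n^\delta$ and $M,1/\epsilon$ are polynomially bounded, it costs $O(M+n)$.

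If every mode occurs in at most $d$ terms, greedy coloring divides $H$ into at most $4d$ commuting layers. When $d=O(m/n)$, Theorem 2 therefore gives a measurement-free Trotter step with $O(m)$ or $m(\log\log n)^{O(1)}$ gates in its two ranges of angles.

### B. Optimality

Small angles might suggest that $o(1)$ operations per term could suffice. A counting argument excludes this.

Fix any $m\ge n/4$ terms, distinct up to sign, and choose each angle from $\{m^{-6},2m^{-6},\ldots,m^{-5}\}$. There are $m^m$ choices, each with $\Lambda\le m^{-4}$. For two choices $\theta\ne\theta'$,

$$U(\theta')^\dagger U(\theta)=\mathbf 1-i\sum_t(\theta_t-\theta_t')P_t+O(m^{-8})$$

in operator norm. This unitary has a nonidentity Pauli coefficient of modulus at least $m^{-6}/2$. Applied to half of a maximally entangled state, $U(\theta)$ and $U(\theta')$ therefore give states at trace distance at least $m^{-6}/2$.

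Apply an adaptive circuit for $U(\theta)$ with error $m^{-13}$ to the same state. Some measurement record gives a conditional output with fidelity at least $1-m^{-13}$ to the target. Its trace distance from the target is at most $m^{-13/2}<m^{-6}/4$. The list of operations and outcomes on that run thus determines $\theta$.

After relabeling ancillas, there are only $m^{O(G)}$ such lists of length at most $G\le m$. Some choice of angles must therefore have cost $\Omega(m)$. Constant cost per term is optimal for adaptive circuits at inverse-polynomial error.

## VIII. Conclusions

We have reduced the cost of a term in a fermionic product formula from $O(\log n)$ qubit operations to $O(1)$. The result holds for arbitrary interactions and term orders, uses $o(n)$ ancillas, and requires no more steps than the standard commutator bound prescribes. For these simulations, native fermionic gates can save at most a constant factor in the number of operations.

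The result is asymptotic. Its constants and the sizes required by (4) are very large, and we claim no saving for small molecules. It assumes unrestricted connectivity and does not optimize depth. We have not obtained constant overhead for arbitrary circuits with large angles, or removed the measurements for arbitrary term orders.
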